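\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{example}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Ess}{\operatorname{Ess}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
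\newcommand{\gre}{\epsilon}

\begin{document}
\parskip=4pt

\title{Relatively cominuscule points and Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define relatively cominuscule points of Schubert varieties by imposing the cominuscule condition in the directions normal to an orbit of a reductive subgroup. We compute the multiplicity at such a point from restrictions of the equivariant Schubert class, extending the formula of Graham and Kreiman. In the classical types, this gives the multiplicity of every Schubert variety in the full flag variety at every point indexed by a $4321$-avoiding permutation. In type $A$ it is enough to avoid the $4321$ patterns that are suitably placed with respect to the essential set. Also in type $A$, we compute the Hilbert series of every Schubert variety at any permutation whose $321$ patterns share their middle entry, and show that the tangent cone there is reduced and Cohen--Macaulay.
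\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Graham and Kreiman \cite{GK} showed that the multiplicity and Hilbert series of a Schubert variety $X^w \subset G/B$ at a cominuscule point $x$ can be read off from its torus-equivariant classes. In this paper we obtain such formulas at points where the torus does not act on a slice by dilations, and where the singularity need not be a cone.

The point $x$ is cominuscule if the tangent weights of a slice at $x$ lie on an affine hyperplane missing the origin. In type $A$, this holds for every $w \leq x$ when the permutation $x$ avoids the pattern $321$. It fails as soon as one tangent weight is the sum of two others.

Our main idea is to replace the point $x$ by its orbit $Y$ under a reductive subgroup containing the torus $T$. The normal cone of $X^w$ along $X^w \cap Y$ has an extra action of $\G_m$, and in the cases we consider it agrees at $x$ with the tangent cone. Its $T$-equivariant class is known, and its $T \times \G_m$-equivariant classes at the various fixed points of $Y$ are linked by congruences. If at each of these points the tangent weights \emph{normal to $Y$} lie on a hyperplane, then these data determine the class by Lagrange interpolation. This gives a multiplicity formula valid in all types and all characteristics (Theorem \ref{thm.main}). When $Y$ is a point, it is the multiplicity formula of \cite{GK}.

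The new hypothesis can often be checked without knowing $w$. For classical groups, it holds for every Schubert variety at every $4321$-avoiding point (Theorem \ref{thm.4321}). Up to polynomial factors, there are $9^n$ such points in $S_n$, compared with $4^n$ that avoid $321$. In type $A$ we can also allow any $4321$ pattern, unless both of its central entries lie between elements of the essential set of $w$ (Theorem \ref{thm.inner}). In all these cases the multiplicity is independent of the characteristic.

Hilbert series are more delicate. In type $A$, we compute them for every $w$ when the $321$ patterns of $x$ have a common middle entry, and we prove that the tangent cone is then reduced and Cohen--Macaulay (Theorem \ref{thm.hilbert}). Again, only entries lying between elements of the essential set matter (Corollary \ref{cor.hilbert}).

We do not obtain a formula at all points of all Schubert varieties, and our multiplicity formula is a recursion rather than a positive counting rule. Example \ref{ex.fail} shows that the results of Section \ref{s.hilbert} do not extend as they stand to all $4321$-avoiding points.

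The use of equivariant classes for these problems goes back to work on cominuscule flag varieties \cite{IN,GK15}. The $321$-avoiding case is discussed in \cite{Kn09,LY,WY}. Li and Yong \cite{LY} treated all points of $X^w$ for vexillary $w$ (covexillary in their conventions), and Anderson, Ikeda, Jeon and Kawago \cite{AIJK} extended the multiplicity rule to the other classical types by passing to a larger group. Our Theorem \ref{thm.inner} also passes to a larger group, and the vexillary permutations satisfy its hypothesis vacuously. Orbits such as $Y$ were used by Billey and Braden \cite{BB} to study Kazhdan--Lusztig polynomials. The determination of an equivariant class by congruences and degree bounds is modeled on the stable envelopes of Maulik and Okounkov \cite{MO}. Section \ref{s.hilbert} adapts inductive arguments of Brion \cite{Br03} and Knutson \cite{Kn07,Kn08}. The new point there is that Knutson's degenerations are compatible with passing to the normal cone.

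Section \ref{s.prelim} fixes notation. Section \ref{s.relative} defines relatively cominuscule points and proves the multiplicity formula, and Section \ref{s.elements} produces families of such points. Section \ref{s.hilbert} concerns Hilbert series. We close with examples in Section \ref{s.examples}.

\section{Notation and preliminaries} \label{s.prelim}

\subsection{Equivariant classes} \label{ss.classes}
The ground field $\F$ is algebraically closed, of any characteristic. If $\fm$ is the ideal of a point $z$ of a scheme $Z$, we write $H(Z,z) = \sum_i \dim(\fm^i/\fm^{i+1}) t^i$ for the Hilbert series and $\mult(Z,z)$ for the multiplicity.

Let a torus act on a vector space $V$, with weights $\ga$ lying in an open half-space, and let $\spec R \subset V$ be an invariant closed subscheme. Its class in equivariant $K$-theory is $\ch R \cdot \prod_\ga (1 - e^{-\ga})$. Its equivariant Chow class is the lowest order term of this expression. Both depend only on the character $\ch R$, so they are unchanged on passing to an associated graded ring or an initial ideal. The Chow class is the sum of the classes of the top-dimensional components, counted with multiplicity. See \cite[Ch.~8]{MS}.

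We use rational coefficients for Chow classes, and ``cocharacter'' means rational cocharacter. If $f$ is a rational function in the characters, $\ev_v(f)$ is its value at the cocharacter $v$, after common factors are cancelled. In $K$-theory we put $\ev_v(e^{-\lambda}) = t^{\lambda(v)}$. Our $v$ is the negative of the one in \cite{GK}.

\subsection{Schubert varieties and slices}
Let $G$ be a connected reductive group, with opposite Borel subgroups $B = TU$ and $B^- = TU^-$, roots $\Phi = \Phi^+ \cup \Phi^-$, root subgroups $U_\ga$, and Weyl group $W$. Let $X = G/B$ and $X^w = \overline{B^- \cdot wB}$. We write $y$ for the fixed point $yB$, and $i_y$ for its inclusion in $X$. The restrictions $i_y^*[X^w]$ and $i_y^*[\co_{X^w}]$ are given by explicit sums over subwords of a reduced word for $y$, due to Andersen--Jantzen--Soergel, Billey, Graham and Willems; see \cite{GK15,Kn08}. They do not depend on $\F$.

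Put $U^-(y) = yU^-y^{-1}$, $C_y = U^-(y) \cdot y$, and $I_y = \Phi^+ \cap y\Phi^-$. The action map gives an isomorphism
\begin{equation} \label{e.KL}
(U^-(y) \cap U^-) \times \cn_y \cong X^w \cap C_y, \qquad \cn_y = X^w \cap (U \cdot y)
\end{equation}
(see \cite[Lemma A.4]{KL}). Writing $U^-(y) \cap U$ as a product of root subgroups gives coordinates $z_\ga$ on $U \cdot y$, of weight $-\ga$, for $\ga \in I_y$. For $y \geq w$, let $R_y = \F[\cn_y]$, and let $\Phi_y \subset I_y$ be the set of weights of the Zariski tangent space $T_y \cn_y$.

\subsection{Subsystems} \label{ss.subsystems}
By a \emph{subsystem} we mean a subset $\Psi \subset \Phi$ with $\Phi \cap \Z\Psi = \Psi$. The subgroup $K$ generated by $T$ and the $U_\ga$, $\ga \in \Psi$, is reductive with root system $\Psi$; call its Weyl group $W_\Psi$. For $x \in W$, the orbit $Y = K \cdot x$ is a copy of the flag variety of $K$, with fixed point set $W_\Psi x$. For $y \in W_\Psi x$ we have $Y \cap C_y = (U^-(y) \cap K) \cdot y$. In root coordinates, taken in any order, this is the subspace where the coordinates indexed by roots outside $\Psi$ vanish. We use $J$ for the ideal generated by the equations of $Y$, in whichever ring is under discussion.

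The torus $\tilde T = T \times \G_m$ acts on the normal bundle of $Y$, with $\G_m$ scaling the fibers. Let $h$ be the standard character of $\G_m$, and put
$$
\tilde\ga = \begin{cases} \ga & \text{if } \ga \in \Psi, \\ \ga + h & \text{if } \ga \notin \Psi, \end{cases}
\qquad\qquad E_y = \prod_{\ga \in I_y} \tilde\ga .
$$
Cocharacters of $\tilde T$ are written as pairs $(v,c)$ with $c \in \QQ$.

\begin{Lem} \label{lem.cone}
Let $y \in W_\Psi x$ with $y \geq w$.

$(1)$ The $z_\ga$ with $\ga \in \Phi_y$ generate $R_y$, and those with $\ga \in \Phi_y \setminus \Psi$ generate $J$.

$(2)$ Suppose $c > 0$ and $\tilde\ga(v,c) = 1$ for all $\ga \in \Phi_y$. Then $\gr_\fm R_y$ is isomorphic to $\gr_J R_y$, where a vector of weight $-\lambda$ in the latter ring is given degree $\lambda(v,c)$.
\end{Lem}

\begin{proof}
The first assertion of (1) is the graded Nakayama lemma. If $\gamma \in I_y \setminus \Psi$, then $z_\gamma$ is a polynomial in these generators, of weight $-\gamma \notin \Z\Psi$. Each of its monomials must involve some $z_\ga$ with $\ga \notin \Psi$. This proves (1).

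Write $R_y = \F[z_\ga : \ga \in \Phi_y]/I$. A monomial of $T$-weight $-\mu$, and of degree $a$ in the variables outside $\Psi$, has total degree $\mu(v) + ca$. Hence in a $T$-homogeneous element of $I$, the terms of least total degree are the terms with least $a$. The two associated graded rings are therefore defined by the same ideal.
\end{proof}

\section{Relatively cominuscule points} \label{s.relative}
Throughout this section we fix $w \leq x$ and a subsystem $\Psi$.

\subsection{The class of the normal cone}
The normal cone of $X^w$ along the scheme $X^w \cap Y$ is a $\tilde T$-invariant subscheme of the normal bundle of $Y$, of pure dimension $\dim X^w$ \cite[B.6.6]{Fu84}. For $y \in W_\Psi x$, let $F_y$ be the restriction of its equivariant Chow class to $y$. Thus $F_y = 0$ unless $y \geq w$. If $y \geq w$, then by \eqref{e.KL}, $F_y$ is the class of $\spec \gr_J R_y$ in the representation with weights $\tilde\ga$, $\ga \in I_y$.

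\begin{Prop} \label{prop.class}
Let $y \in W_\Psi x$ with $y \geq w$.

$(1)$ $F_y \equiv i_y^*[X^w] \pmod h$.

$(2)$ $F_y \equiv F_{s_\gb y} \pmod \gb$ for all $\gb \in \Psi$.

$(3)$ There are integers $m_S \geq 0$, indexed by subsets $S \subset \Phi_y$, such that
$$
\frac{F_y}{E_y} = \sum_S \frac{m_S}{\prod_{\ga \in S} \tilde\ga}.
$$
Under the hypothesis of Lemma \ref{lem.cone}$(2)$, we have $\mult(X^w,y) = \sum_S m_S$.
\end{Prop}

\begin{proof}
Part (1) holds because $R_y$ and $\gr_J R_y$ have the same $T$-character. The points $y$ and $s_\gb y$ are joined by a $\tilde T$-invariant rational curve in $Y$ with tangent weights $\pm\gb$. Any equivariant class on this curve satisfies the congruence in (2); see \cite[Section 3]{Br97}.

For (3), write $\gr_J R_y$ as a quotient of $\F[z_\ga : \ga \in I_y]$. Choose a lexicographic order in which the variables with $\ga \notin \Phi_y$ are the largest. By Lemma \ref{lem.cone}(1), the other variables generate $\gr_J R_y$, so the variables with $\ga \notin \Phi_y$ lie in the initial ideal. The top-dimensional components of the initial scheme are therefore coordinate subspaces $\A^S$ with $S \subset \Phi_y$. Let $m_S$ be their multiplicities. The class of $\A^S$ is $E_y/\prod_{\ga \in S} \tilde\ga$, which gives the formula. Under the hypothesis of Lemma \ref{lem.cone}(2), the initial scheme has the same Hilbert series as the tangent cone of $\cn_y$, and its degree is $\sum m_S$.
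\end{proof}

\subsection{The multiplicity formula}
Let $\Omega$ be the smallest subset of $W$ that contains $x$ and has the following property: if $y \in \Omega$, $\gb \in I_y \cap \Psi$ and $s_\gb y \geq w$, then $s_\gb y \in \Omega$. Note that $s_\gb y < y$ here.

\begin{Def} \label{def.relative}
The point $x$ is \emph{cominuscule in $X^w$ relative to $\Psi$} if the following conditions hold.

(a) There is a cocharacter $(v,c)$ with $c > 0$ and $\tilde\ga(v,c) = 1$ for all $\ga \in \Phi_x$.

(b) For each $y \in \Omega$ there is a cocharacter $v_y$ of $T$ with $\ga(v_y) = 1$ for all $\ga \in \Phi_y \setminus \Psi$.

\noindent We say $x$ is \emph{relatively cominuscule} in $X^w$ if this holds for some $\Psi$.
\end{Def}

Put $u_y = (v_y,-1)$, and let $\Delta_y$ be the set of $\gb \in I_y \cap \Psi$ with $\gb(v_y) \neq 0$. For $\lambda \in \Delta_y \cup \{h\}$, let $\pi_{y,\lambda}$ be the ring homomorphism given on characters of $\tilde T$ by
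$$
\pi_{y,\lambda}(\gamma) = \gamma - \frac{\gamma(u_y)}{\lambda(u_y)}\,\lambda .
$$
Its kernel is generated by $\lambda$, so it extends to rational functions with no pole along $\lambda = 0$.

\begin{Thm} \label{thm.main}
Suppose that $x$ is cominuscule in $X^w$ relative to $\Psi$. Put $f_y = 0$ if $y \not\geq w$, and define $f_y$ for $y \in \Omega$, by induction on the Bruhat order, by
\begin{equation} \label{e.recursion}
\frac{f_y}{E_y} = \pi_{y,h}\Big( \frac{i_y^*[X^w]}{E_y} \Big)
+ \sum_{\gb \in \Delta_y} \frac{h}{\gb}\; \pi_{y,\gb}\Big( \frac{f_{s_\gb y}}{hE_y/\gb} \Big).
\end{equation}
Then $f_y = F_y$ for all $y \in \Omega$, and
\begin{equation} \label{e.mult}
\mult(X^w,x) = \ev_{(v,c)} \Big( \frac{f_x}{E_x} \Big).
\end{equation}
\end{Thm}

\begin{proof}
Fix $y \in \Omega$, and put $\Theta = F_y/(hE_y)$. Choose a general cocharacter $\xi$ of $\tilde T$, and consider the function $\theta(s) = \Theta(\xi + s u_y)$ of one variable. By Proposition \ref{prop.class}(3), $\Theta$ is a linear combination of terms $1/(h \prod_{\ga \in S} \tilde\ga)$ with $S \subset \Phi_y$. Condition (b) says that $\tilde\ga(u_y) = 0$ for $\ga \in \Phi_y \setminus \Psi$. So the only factors in these denominators that depend on $s$ are $h$ and elements of $\Delta_y$. These linear forms are pairwise non-proportional, so they vanish at distinct values of $s$, and the poles of $\theta$ are simple. Since $h(u_y) \neq 0$, the function $\theta$ vanishes at infinity. Its partial fraction expansion is therefore
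$$
\theta(s) = \sum_{\lambda \in \Delta_y \cup \{h\}} \frac{c_\lambda}{\lambda(\xi + su_y)},
\qquad
c_\lambda = (\lambda\Theta)\Big( \xi - \frac{\lambda(\xi)}{\lambda(u_y)} u_y \Big) = \pi_{y,\lambda}(\lambda\Theta)(\xi).
$$
Setting $s = 0$ and multiplying by $h$, we find
$$
\frac{F_y}{E_y} = \pi_{y,h}\Big( \frac{F_y}{E_y} \Big) + \sum_{\gb \in \Delta_y} \frac{h}{\gb}\; \pi_{y,\gb}\Big( \frac{F_y}{hE_y/\gb} \Big).
$$
By Proposition \ref{prop.class}(1) and (2), we may replace $F_y$ by $i_y^*[X^w]$ in the first term on the right, and by $F_{s_\gb y}$ in the term indexed by $\gb$. Thus the $F_y$ satisfy \eqref{e.recursion}, so $f_y = F_y$. Equation \eqref{e.mult} now follows from condition (a) and Proposition \ref{prop.class}(3).
\end{proof}

\begin{Rem} \label{rem.GK}
Take $\Psi = \emptyset$. Then $\Omega = \{x\}$, condition (a) holds with $(v,c) = (0,1)$, and \eqref{e.mult} becomes
$$
\mult(X^w,x) = \ev_{v_x}\Big( \frac{i_x^*[X^w]}{\prod_{\ga \in I_x} \ga} \Big).
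$$
This recovers the multiplicity formula of \cite{GK} at all cominuscule points. Indeed, let $P$ be the largest standard parabolic subgroup such that $w$ is minimal in $wW_P$. The slice used in \cite{GK} and the multiplicity depend only on $xW_P$, and that slice is $\cn_x$ when $x$ is minimal in its coset. One can likewise replace $x$ by this minimal element before applying Theorem \ref{thm.main} with any $\Psi$.
\end{Rem}

\section{Relatively cominuscule elements of Weyl groups} \label{s.elements}

\begin{Def}
An element $x \in W$ is \emph{relatively cominuscule} if it satisfies Definition \ref{def.relative} with $w = 1$, in which case $\Phi_y = I_y$ for all $y$.
\end{Def}

\begin{Cor} \label{cor.element}
If $x$ is a relatively cominuscule element of $W$, then for every $w \leq x$ we have $\mult(X^w,x) = \ev_{(v,c)}(f_x)$. This number does not depend on $\F$.
\end{Cor}

\begin{proof}
Replacing $1$ by $w$ shrinks $\Omega$ and the sets $\Phi_y$, so Theorem \ref{thm.main} applies with the same cocharacters, and $\ev_{(v,c)}(E_x) = 1$. The recursion involves only the root datum and the classes $i_y^*[X^w]$.
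\end{proof}

\begin{Rem} \label{rem.lagrange}
In this situation, $f_y$ is the unique polynomial that is congruent to $i_y^*[X^w]$ modulo $h$, is congruent to $f_{s_\gb y}$ modulo $\gb$ for all $\gb \in \Delta_y$, and has degree at most $|\Delta_y|$ on lines parallel to $u_y$. The degree bound follows from Proposition \ref{prop.class}(3). Two such polynomials differ by a multiple of $h\prod_{\gb \in \Delta_y} \gb$, which has degree $|\Delta_y| + 1$ on these lines.
\end{Rem}

\subsection{Groups of arbitrary type}

\begin{Prop} \label{prop.dominant}
Let $\mu$ be a cocharacter that is integral on roots. Suppose that $\ga(\mu) \in \{1,2\}$ for all $\ga \in I_x$, and that $-x^{-1}\mu$ is dominant. Then $x$ is a relatively cominuscule element.
\end{Prop}

\begin{proof}
Let $\Psi$ be the set of roots that are even on $\mu$. Condition (a) holds with $(v,c) = (\mu/2,1/2)$. For $y \in \Omega$ put $v_y = yx^{-1}\mu$. Since $yx^{-1}$ preserves $\Psi$, the roots outside $\Psi$ are odd on $v_y$. So it suffices to show that $0 \leq \ga(v_y) \leq 2$ for $\ga \in I_y$. The lower bound follows from dominance.

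Assume the upper bound for $y$, and let $y' = s_\gb y$ with $\gb \in I_y$. If $\ga \in I_{y'}$, then $y^{-1}s_\gb\ga < 0$ and $\ga(v_{y'}) = (s_\gb\ga)(v_y)$. If $s_\gb\ga > 0$, then $s_\gb\ga \in I_y$ and we are done. Otherwise $\ga = s_\gb\ga + k\gb$ with $k > 0$. Then $y^{-1}\ga < 0$, so $\ga \in I_y$, and $(s_\gb\ga)(v_y) \leq \ga(v_y) \leq 2$.
\end{proof}

For instance, let $P$ be a standard parabolic subgroup, and let $\omega$ be the sum of the fundamental coweights of the simple roots outside its Levi factor. If all roots are at most $2$ on $\omega$, then the proposition applies to every minimal coset representative $x \in W^P$, with $\mu = -x\omega$. The Schubert variety need not be pulled back from $G/P$.

\subsection{Classical groups} \label{ss.classical}
Let $G$ be $GL_N$, $Sp_N$ or $SO_N$. Let $\gre_1, \ldots, \gre_N$ be the weights of the standard representation, in the usual order, and view $W$ as a subgroup of $S_N$. In the last two cases put $\bar\imath = N+1-i$, so that $\gre_{\bar\imath} = -\gre_i$ and $y(\bar\imath) = \overline{y(i)}$ for $y \in W$.

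An \emph{inversion} of $y$ is a pair of positions $(i,j)$ with $i < j$ and $y(i) > y(j)$. Every root in $I_y$ has the form $\gre_{y(j)} - \gre_{y(i)}$ for an inversion $(i,j)$. Let $\phi$ be a $\QQ$-valued function on positions, required in the symplectic and orthogonal cases to satisfy $\phi(\bar\imath) = -\phi(i)$. It defines a cocharacter $v(y,\phi)$, on which $\gre_{y(i)}$ takes the value $-\phi(i)$. The root $\gre_{y(j)} - \gre_{y(i)}$ then takes the value $\phi(i) - \phi(j)$.

A \emph{middle position} of $x$ is one that is the first member of some inversion and the second member of another. Thus $x$ avoids $321$ if and only if it has no middle position. It avoids $4321$ if and only if no two middle positions form an inversion.

\begin{Thm} \label{thm.4321}
If $x \in W$ avoids $4321$ as an element of $S_N$, then $x$ is a relatively cominuscule element. Hence Corollary \ref{cor.element} computes $\mult(X^w,x)$ for every $w \leq x$.
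\end{Thm}

\begin{proof}
Let $D$ be the set of middle positions of $x$. If $G = SO_N$ with $N$ odd, add the central position to $D$. By symmetry, that position is either a middle position already or belongs to no inversion. In all cases $x$ is increasing on $D$. In the symplectic and orthogonal cases $D$ is stable under $i \mapsto \bar\imath$.

Let $\Psi$ be the set of roots $\gre_a - \gre_b$ such that both or neither of $a,b$ lie in $x(D)$. These are the roots that are even on $v(x,\phi)$, for any $\phi$ equal to $0$ on $D$ and $\pm 1$ elsewhere. So $\Psi$ is a subsystem.

For $i \notin D$, put $\phi(i) = \frac12$ if $i$ is the first member of an inversion of $x$, and $\phi(i) = -\frac12$ if it is the second member of one. Put $\phi = 0$ on all other positions. The roots in $I_x \cap \Psi$ take the value $1$ on $v = v(x,\phi)$, and those in $I_x \setminus \Psi$ take the value $\frac12$. So (a) holds with $c = \frac12$.

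Every $y \in \Omega$ agrees with $x$ on $D$. Indeed, suppose $y$ does, and let $\gb \in I_y \cap \Psi$ come from the inversion $(i,j)$. Since $y$ is increasing on $D$, neither $i$ nor $j$ is in $D$. Hence $s_\gb$ fixes $x(D)$ pointwise.

Now let $y \in \Omega$. Put $\phi_y(i) = 1$ if $(i,d)$ is an inversion of $y$ for some $d \in D$. Put $\phi_y(i) = -1$ if $(d',i)$ is an inversion of $y$ for some $d' \in D$. Put $\phi_y(i) = 0$ otherwise. The first two cases cannot both occur, since $(d',d)$ would then be an inversion. The function $\phi_y$ vanishes on $D$ and has the required symmetry. A root in $I_y \setminus \Psi$ comes from an inversion with exactly one member in $D$, so it takes the value $1$ on $v_y = v(y,\phi_y)$. This proves (b).
\end{proof}

\subsection{Inner positions in type $A$} \label{ss.inner}
Let $G = GL_n$. The essential set of $w$ is
$$
\Ess(w) = \{ (p,q) \mid w(p) > q \geq w(p+1), \ \ w^{-1}(q) > p \geq w^{-1}(q+1) \},
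$$
where $1 \leq p,q < n$. By \cite[Section 3]{Fu92}, the inverse image of $X^w$ in $GL_n$ is defined as a scheme by the following conditions. For each $(p,q) \in \Ess(w)$, the submatrix on the first $p$ columns and first $q$ rows has rank at most that of the same submatrix of $w$.

\begin{Def}
Let $w \leq x$. A position $i$ is \emph{inner} if there are $(p,q)$ and $(p',q')$ in $\Ess(w)$ with $p' < i \leq p$ and $q' < x(i) \leq q$.
\end{Def}

We remove the middle positions that are not inner by two operations on pairs $(w,x)$. For the first, let $L$ be the set of positions $i$ for which no $(p,q) \in \Ess(w)$ satisfies $i \leq p$ and $x(i) \leq q$, and let $m = |L|$. Let $w' \in S_{n+m}$ be $w$ extended by fixed points. Let $x' \in S_{n+m}$ agree with $x$ on $\{1, \ldots, n\} \setminus L$, take the values $n+1, \ldots, n+m$ in increasing order on $L$, and take the values $x(L)$ in increasing order on the last $m$ positions. The second operation conjugates both permutations by the longest element. Let $(\hat w, \hat x)$ be the result of applying the first operation, then the second, then the first again.

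\begin{Lem} \label{lem.split}
We have $\hat w \leq \hat x$, and the tangent cones of $X^w$ at $x$ and of $X^{\hat w}$ at $\hat x$ become isomorphic after multiplying by affine spaces. There is a bijection, preserving inversions, between the middle positions of $\hat x$ and the inner middle positions of $x$.
\end{Lem}

\begin{proof}
We have $\Ess(w') = \Ess(w)$. The rank conditions define a scheme $V$ in the space of those matrix entries that occur in the essential submatrices. The inverse images of $X^w$ and $X^{w'}$ in the general linear groups are both open in the product of $V$ with an affine space. The matrices $x$ and $x'$ project to the same point of $V$. So $w' \leq x'$, and the tangent cones agree up to affine factors.

Neither the positions in $L$ nor those beyond $n$ are middle positions of $x'$. Let $i \leq n$ with $i \notin L$. No $k \in L$ satisfies both $k < i$ and $x(k) < x(i)$. It follows that $i$ is the first (respectively, second) member of an inversion of $x'$ if and only if the same is true for $x$. So the middle positions of $x'$ are the middle positions of $x$ outside $L$, and $x' = x$ on them.

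The second operation is induced by the diagram automorphism of the flag variety. In $S_n$ it acts on positions and values by $i \mapsto n+1-i$, and on the essential set by $(p,q) \mapsto (n-p,n-q)$. It therefore preserves middle positions and inversions, and exchanges the two conditions in the definition of an inner position. The lemma follows.
\end{proof}

Combining the lemma with Theorem \ref{thm.4321} gives the following result.

\begin{Thm} \label{thm.inner}
Let $w \leq x$ in $S_n$, and suppose that no two inner middle positions form an inversion of $x$. Then $\hat x$ avoids $4321$, and $\mult(X^w,x) = \mult(X^{\hat w},\hat x)$ is given by Corollary \ref{cor.element}. In particular, it does not depend on $\F$. \qed
\end{Thm}

\begin{Rem}
A permutation $w$ is vexillary exactly when no two elements of $\Ess(w)$ satisfy $p' < p$ and $q' < q$ \cite[Section 9]{Fu92}. In that case there are no inner positions, whatever $x$ is.
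\end{Rem}

\section{Hilbert series} \label{s.hilbert}
Let $G = GL_n$, and suppose that $x$ has exactly one middle position $d$. Let $\Psi$ be the set of roots not involving $\gre_{x(d)}$, so that $K = GL_{n-1} \times GL_1$. Write $B_K^- = B^- \cap K$. Simple roots and lengths in this section refer to $\Psi \cap \Phi^+$, and elements of $W$ are represented by permutation matrices. Let $o \in W_\Psi x$ be the permutation with $o(d) = x(d)$ that is increasing on the other positions. Then $o\Phi^- \cap \Psi = \Phi^- \cap \Psi$.

\subsection{Slices to $B_K^-$-orbits}
Let $S_o = (\prod_{\ga \in o\Phi^- \setminus \Psi} U_\ga) \cdot o$, with the product taken in a fixed order. This is an affine space whose $n-1$ weights are linearly independent. For $y = uo$ with $u \in W_\Psi$, put
$$
S_y = (U^-(y) \cap U \cap K)\, u\, S_o, \qquad U_y = U^-(y) \cap U^- \cap K.
$$
The action map $U_y \times S_y \to C_y$ is an isomorphism. If $Z \subset X$ is an irreducible closed subvariety stable under $B_K^-$, then $Z \cap C_y \cong U_y \times Z_y$, where $Z_y = Z \cap S_y$. So $Z_y$ is either empty or a variety containing $y$.

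Let $\kappa_y(Z)$ be the restriction to $y$ of the $\tilde T$-equivariant $K$-class of the normal cone of $Z$ along $Z \cap Y$. It is the class of $\spec \gr_J \F[Z_y]$, and setting $h = 0$ gives $i_y^*[\co_Z]$. For a simple root $\ga$ of $\Psi$, let $P_\ga \supset B_K^-$ be the corresponding minimal parabolic subgroup of $K$.

\begin{Lem} \label{lem.birational}
If $P_\ga Z \neq Z$, then $P_\ga \times^{B_K^-} Z \to P_\ga Z$ is birational.
\end{Lem}

\begin{proof}
Since $T$ has a dense orbit in $S_o$, the group $B_K^-$ has a dense orbit in $X$. A Borel subgroup with a dense orbit on a normal $K$-variety has finitely many orbits \cite{Knop}. So $Z$ has a dense orbit $B_K^- \cdot z$. The groups $B_K^-$ and $P_\ga$ are unit groups of algebras of matrices, and hence so are the scheme-theoretic stabilizers of the flag $z$ in them. These stabilizers are thus smooth and connected. They have the same dimension, because $\dim P_\ga Z = \dim Z + 1$. So they are equal, and the map is an isomorphism on the dense $P_\ga$-orbits.
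\end{proof}

\begin{Prop} \label{prop.vertex}
For all $Z$ as above and all $y \in W_\Psi x$, the scheme $Z_y$ is normal, and $\gr_J \F[Z_y]$ is reduced and Cohen--Macaulay. If $\ga \in I_y$ is a simple root of $\Psi$ and $y' = s_\ga y$, then
\begin{equation} \label{e.vertex}
\kappa_y(Z) = (1 - e^{-\ga})\, s_\ga \kappa_{y'}(P_\ga Z) + e^{-\ga}\, s_\ga \kappa_{y'}(Z).
\end{equation}
\end{Prop}

\begin{proof}
We use induction on the length of $yo^{-1}$. A $T$-stable subvariety of $S_o$ is a coordinate subspace, which settles the case $y = o$. For the inductive step, write $s = s_\ga$ and $P = P_\ga$, and parametrize $U_\ga$ by $\tau \mapsto x_\ga(\tau)$. The map $(\tau,z) \mapsto x_\ga(\tau)sz$ is an isomorphism $\A^1 \times S_{y'} \to S_y$. It identifies $\A^1 \times (Y \cap S_{y'})$ with $Y \cap S_y$. If $PZ = Z$, it identifies $\A^1 \times Z_{y'}$ with $Z_y$, and all the assertions follow. If $(PZ)_{y'}$ is empty, so are $Z_y$ and $Z_{y'}$. We exclude these two cases, and put
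$$
R = \F[Z_y], \qquad A = \F[(PZ)_{y'}], \qquad \bar A = \F[Z_{y'}].
$$

\emph{Step 1: filtering by the degree in $\tau$.}
Let $\tilde Z = P \times^{B_K^-} Z$, viewed as the variety of pairs $(pB_K^-, z) \in \PP^1 \times X$ with $p^{-1}z \in Z$. Give the point $(x_\ga(\tau)s)^{-1}B_K^-$ of $\PP^1$ the coordinate $\tau$. Then the base point is $\infty$, and $U_{y'}$ acts on $\PP^1$ by translations. The part of $\tilde Z$ over $C_{y'}$ is $U_{y'} \times V$, where $V = \tilde Z \cap (\PP^1 \times S_{y'})$. So $V$ is a subvariety of $\PP^1_A$, birational to $\spec A$ by Lemma \ref{lem.birational}. Its fiber over $\infty$ is the Cartier divisor $\spec \bar A$, and the complement of this fiber is $\spec R$.

Since $A$ is normal, $H^0(V,\co_V) = A$. Hence the ideal sheaf $\mathcal I$ of $V$ in $\PP^1_A$ has $H^1(\mathcal I) = 0$. The functor $H^1$ is right exact on $\PP^1_A$. For $k \geq 0$, the sheaf $\mathcal I(k)$ is a quotient of a sum of copies of $\mathcal I$, and $\co_V(k)$ is a quotient of $\co(k)$. So $H^1$ vanishes for both. It follows that $H^0(V,\co_V(k\infty))$ equals $R_{\leq k} = \sum_{j \leq k} A\tau^j$, and that for $k \geq 1$,
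\begin{equation} \label{e.quotient}
R_{\leq k}/R_{\leq k-1} \cong \bar A, \qquad a\tau^k \mapsto \bar a .
\end{equation}

\emph{Step 2: if $a \in J^mA$ and $\bar a = 0$, then $a\tau \in J^mA$.}
By \eqref{e.quotient}, $b = a\tau$ lies in $A$. Suppose $b \in J^kA \setminus J^{k+1}A$ with $k < m$. Let
$$
M = \spec \bigoplus_{j \in \Z} J^j\co_{PZ}\,\sigma^{-j}
$$
be the deformation of $PZ$ to its normal cone, where $J^j$ is the unit ideal for $j \leq 0$. The group $P$ acts on $M$, fixing $\sigma$. Over $C_{y'}$, the divisor $\sigma = 0$ is $U_{y'} \times \spec \gr_J A$, which is reduced by induction. So $b\sigma^{-k}$ is a unit at the generic point of one of its components. The local ring of $M$ at that point is a discrete valuation ring with uniformizer $\sigma$. Its valuation $\nu$ satisfies $\nu(b) = k$ and $\nu(a) \geq m$, so $\nu(b/a) < 0$.

Since $P$ is connected, it preserves this component, so $\nu$ is $P$-invariant. The function field of $M$ contains $\F(PZ) = \F(\tilde Z)$, and hence $\F(\PP^1)$. As $P$ is transitive on $\PP^1$, the valuation $\nu$ is trivial on $\F(\PP^1)$. On $U_{y'} \times V$, the coordinate of $\PP^1$ differs from $b/a$ by a regular function on $U_{y'}$. So $\nu(b/a) \geq 0$, a contradiction.

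\emph{Step 3: the associated graded ring.}
An element of $J^mR$ has the form $\sum_{j \leq l} a_j\tau^j$ with $a_j \in J^mA$. If it lies in $R_{\leq k}$ and $l > k$, then $\bar a_l = 0$, and Step 2 allows us to lower $l$. Thus $J^mR \cap R_{\leq k} = \sum_{j \leq k} J^mA\,\tau^j$. By \eqref{e.quotient}, the filtration of $\gr_J R$ by the degree in $\tau$ has associated graded ring
$$
\Gamma = \gr_J A \ \oplus\ \tau\,(\gr_J \bar A)[\tau].
$$
The function $\tau$ has weight $-\ga$, and the weights of $A$ and $\bar A$ are twisted by $s$. Taking characters gives \eqref{e.vertex}.

The ring $\Gamma$ embeds in $\gr_J A \times (\gr_J \bar A)[\tau]$, so it is reduced. As a module over itself, it is an extension of $\gr_J A$ by $\tau(\gr_J \bar A)[\tau]$. The first module is Cohen--Macaulay of dimension $\dim A$, and so is the second unless it is zero. Hence $\Gamma$ is Cohen--Macaulay. All these rings are positively graded by a cocharacter of $T$. It follows that $\gr_J R$ is reduced and Cohen--Macaulay, and that $R$ is Cohen--Macaulay.

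\emph{Step 4: normality.}
By Serre's criterion, it remains to rule out a component $\Sigma$ of the singular locus of $Z$ that has codimension one and meets $C_y$. Such a component is $B_K^-$-stable and contains $y$. If $P\Sigma = \Sigma$, then $y' \in \Sigma$, contradicting the normality of $Z_{y'}$. Otherwise $P\Sigma$ is a divisor in $PZ$ through the normal point $y'$. Then $\tilde Z \to PZ$ is an isomorphism over the generic point of $P\Sigma$. So $\tilde Z$ is regular at the generic point of $P \times^{B_K^-} \Sigma$, contradicting the choice of $\Sigma$.
\end{proof}

\subsection{The Hilbert series formula}
For a simple root $\ga$ of $\Psi$, define an operator on functions $\xi$ from $W_\Psi x$ to the fraction field of the representation ring of $T$ by
$$
(D_\ga\xi)(y) = \frac{\xi(y) - e^{-\ga}\, s_\ga(\xi(s_\ga y))}{1 - e^{-\ga}},
$$
and extend it linearly over $\Z[t]$. Let $\xi^w(y) = i_y^*[\co_{X^w}]$. Call a position $i$ a \emph{record} if $x(i) > x(j)$ for all $j < i$. Let $\eta$ be the cocharacter for which
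$$
\ev_\eta(e^{\gre_{o(i)}}) =
\begin{cases}
t & \text{if $i < d$ and $i$ is a record,} \\
t^{-1} & \text{if $i > d$ and $i$ is not a record,} \\
1 & \text{otherwise.}
\end{cases}
$$

\begin{Thm} \label{thm.hilbert}
Suppose $x \in S_n$ has exactly one middle position, and let $s_{\ga_1} \cdots s_{\ga_l}$ be a reduced expression for $xo^{-1}$ in $W_\Psi$. For every $w \leq x$, the tangent cone of $X^w$ at $x$ is reduced and Cohen--Macaulay, and
$$
H(X^w,x) = \frac{\ev_\eta \Big( \big( (t + (1-t)D_{\ga_l}) \cdots (t + (1-t)D_{\ga_1})\, \xi^w \big)(o) \Big)}{(1-t)^{\dim X}} .
$$
\end{Thm}

\begin{proof}
Put $\phi = \frac12$ on records, $\phi(d) = 0$, and $\phi = -\frac12$ elsewhere, and let $v = v(x,\phi)$. Then $\tilde\ga(v,\frac12) = 1$ for all $\ga \in I_x$. By Lemma \ref{lem.cone} and \eqref{e.KL}, the tangent cone is isomorphic to the normal cone of $X^w \cap C_x$ along its intersection with $Y$. So it is reduced and Cohen--Macaulay by Proposition \ref{prop.vertex}, and
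$$
H(X^w,x) = \frac{\ev_{(v,1/2)}(\kappa_x(X^w))}{(1-t)^{\dim X}}.
$$

Let $u = xo^{-1}$ and $\gb_j = s_{\ga_1} \cdots s_{\ga_{j-1}}\ga_j$. For $Q = \{j_1 < \cdots < j_r\} \subset \{1, \ldots, l\}$, let $Z^Q = P_{\ga_{j_r}} \cdots P_{\ga_{j_1}}X^w$. Iterating \eqref{e.vertex} gives
\begin{equation} \label{e.unrolled}
\kappa_x(X^w) = \sum_Q \ \prod_{j \in Q}(1 - e^{-\gb_j}) \prod_{j \notin Q} e^{-\gb_j} \cdot u\,\kappa_o(Z^Q).
\end{equation}
Each $\gb_j$ lies in $I_x \cap \Psi$, so $e^{-\gb_j}$ evaluates to $t$. The class $\kappa_o(Z^Q)$ is zero or a product of factors $1 - e^{-\gamma-h}$ with $\gamma \in o\Phi^- \setminus \Psi$. These roots are $\gre_{o(d)} - \gre_{o(i)}$ for $i < d$, and $\gre_{o(i)} - \gre_{o(d)}$ for $i > d$. In both cases $(u\gamma)(v) + \frac12 = \gamma(\eta)$. Hence $u\,\kappa_o(Z^Q)$ evaluates to $\ev_\eta(i_o^*[\co_{Z^Q}])$.

It remains to show that $D_\ga$ takes the function $y \mapsto i_y^*[\co_Z]$ to the function $y \mapsto i_y^*[\co_{P_\ga Z}]$. The latter function satisfies $\xi(s_\ga y) = s_\ga\xi(y)$, and so does every function in the image of $D_\ga$. So it is enough to compare values at those $y$ with $\ga \in I_y$. There the equality is \eqref{e.vertex} with $h = 0$.
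\end{proof}

\begin{Cor} \label{cor.hilbert}
Let $w \leq x$ in $S_n$, and suppose that $x$ has at most one inner middle position. Then the tangent cone of $X^w$ at $x$ is reduced and Cohen--Macaulay, and
$$
H(X^w,x) = (1-t)^{\dim X^{\hat w} - \dim X^w} H(X^{\hat w},\hat x).
$$
The right side is computed by Theorem \ref{thm.hilbert} if there is one such position, and by the formula of \cite{GK} if there is none.
\end{Cor}

\begin{proof}
Apply Lemma \ref{lem.split}. If there is no inner middle position, then $\hat x$ avoids $321$. The slice at $\hat x$ is then its own tangent cone, and it is reduced and Cohen--Macaulay because Schubert varieties are.
\end{proof}

\section{Examples} \label{s.examples}
In these examples $G = GL_n$, and $w$ is a product of distinct commuting simple reflections $s_j$. Then $X^w$ is cut out by the corresponding upper left $j \times j$ minors, and $i_y^*[X^w]$ is the product of the classes $\sum_{i \leq j}(\gre_i - \gre_{y(i)})$.

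\begin{example}
Let $x = 426153$ and $w = s_1s_3s_5$. The element $x$ avoids $4321$, with middle positions $2$ and $5$, but it does not satisfy the hypothesis of Proposition \ref{prop.dominant}. In matrix coordinates, $\cn_x$ is given by
$$
z_{11} = 0, \qquad z_{33} = z_{35}z_{53}, \qquad z_{13}z_{31} + z_{12}z_{21}z_{35}z_{53} = 0.
$$
A sum of two tangent weights equals a sum of four, so $x$ is not cominuscule in $X^w$. Here $f_x = (\gre_1 - \gre_4)(\gre_1 + \gre_3 - \gre_4 - \gre_6)(\gre_3 - \gre_6)$, which evaluates to the multiplicity $2$.
\end{example}

\begin{example} \label{ex.family}
Let $n = 2k+2$ with $k \geq 2$, and take
$$
x = (n-1,\, n,\, 3, 4, \ldots, n-2,\, 1,\, 2), \qquad w = s_2s_4 \cdots s_{2k}.
$$
The coordinates on $U \cdot x$ form $2 \times 2$ matrices $M, A_1, B_1, \ldots, A_{k-1}, B_{k-1}$, and $\cn_x$ is given by
$$
\det(M - A_1B_1 - \cdots - A_jB_j) = 0, \qquad 0 \leq j < k.
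$$
So $\Phi_x = I_x$, and $x$ is not cominuscule in $X^w$.

Take $\Psi$ and $(v,c)$ as in the proof of Theorem \ref{thm.4321}. We may use $v_y = v(y,\phi)$ with $\phi = (1,1,0,\ldots,0,-1,-1)$. For $y \in \Omega$ we have $i_y^*[X^w] = \delta_y^k$, where $\delta_y = \gre_1 + \gre_2 - \gre_{y(1)} - \gre_{y(2)}$. If $y \neq x$, then exactly one of $y(1), y(2)$ exceeds $2$, and $\delta_y + 2h$ vanishes on $u_y$. Remark \ref{rem.lagrange} then gives $f_y = \delta_y(\delta_y + 2h)^{k-1}$ by induction. Consequently $f_x - \delta_x(\delta_x + 2h)^{k-1}$ is divisible by $h$ and by the four roots in $\Delta_x$.

Now restrict to the line $z \mapsto (zv, 1 - z/2)$, which is parallel to $u_x$. There $f_x$ becomes the remainder of $2z(z+2)^{k-1}$ on division by $z^4(z-2)$. Setting $z = 1$ gives
$$
\mult(X^w,x) = 4^{k-2} + 2^{k-4}(k^2 + 3k + 10).
$$
For $k = 2,3,4,5$ the values are $6, 18, 54, 164$.
\end{example}

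\begin{example}
Let $x = 45312$ and $w = s_1s_3$. The slice is the product of an affine space with the hypersurface $z_1z_2 = z_3z_4z_5$. We have $d = 3$ and $o = 1$. In terms of the simple reflections $r_1 = (1\,2)$, $r_2 = (2\,4)$, $r_3 = (4\,5)$ of $W_\Psi$, we have $x = r_2r_1r_3r_2$. The class $\kappa_o(Z^Q)$ is $1$ if the subword $Q$ contains $r_1$ and at least one $r_2$, and is $0$ otherwise. Theorem \ref{thm.hilbert} gives
$$
H(X^w,x) = \frac{(1-t)(1-t^2)}{(1-t)^{10}} = \frac{1+t}{(1-t)^8}.
$$
\end{example}

\begin{example} \label{ex.fail}
Take $k = 4$ in Example \ref{ex.family}, and let $\langle\,,\rangle$ be the polarization of the determinant. The ideal of the tangent cone contains $\det M$ and $\langle M, A_iB_i \rangle$ for $i = 1,2,3$. These four forms cut out a set of codimension four, so they are a regular sequence and generate the ideal. This confirms the multiplicity $2 \cdot 3^3 = 54$. The tangent cone is not reduced along its component $M = 0$. Its $K$-class is
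$$
(1 - e^{-\delta_x})(1 - e^{-\delta_x - 2h})^3,
$$
which contains a term $e^{-\lambda}$ with $\lambda(u_x) = 10$. In an expression of the form \eqref{e.unrolled}, every term would have $\lambda(u_x) \leq \sum_{\gb \in \Delta_x} \gb(u_x) = 8$. So neither reducedness nor \eqref{e.unrolled} holds at all $4321$-avoiding points, although the multiplicity formula does.
\end{example}

\end{document}
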